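\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\outd}{\mathsf{out}}
\newcommand{\ind}{\mathsf{in}}

\title{\bf Testing Monotonicity under an Unknown Product Distribution\\ with $\tO(\sqrt d)$ Samples and Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a function $f:\R^d\to\{0,1\}$ is monotone or $\eps$-far from monotone, when distance is measured under a product distribution that the tester can only sample. The best previous tester draws $\tO(d^3/\eps^3)$ samples. We give a one-sided tester that uses $\tO(\sqrt d/\eps^2)$ samples and queries, and we prove that every tester needs $\Omega(\sqrt d/\eps)$ samples. Our tester is adaptive, and for one-sided testers this is unavoidable. For small constant $\eps$, the best non-adaptive one-sided tester with $s$ samples makes $\tTh(\sqrt d+(d/s)^{3/2})$ queries, so it needs $\tTh(d^{3/5})$ samples and queries in total.
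\end{abstract}

\section{Introduction}

Monotonicity of Boolean functions is one of the central problems of property testing \cite{GGLRS00,DGLRRS99}. A tester queries a function $f$ and must decide whether $f$ is monotone or differs from every monotone function on an $\eps$ fraction of the inputs. Under the uniform distribution on $\{0,1\}^d$ the problem is well understood. Khot, Minzer and Safra \cite{KMS18} gave a non-adaptive tester with $\tO(\sqrt d/\eps^2)$ queries, and even adaptive testers need $d^{1/2-o(1)}$ queries \cite{CCCPS25,Min25}.

Often the distribution of the inputs is not known, and the tester learns about it only from samples. If the distribution is arbitrary, testing monotonicity has complexity exponential in $d$ \cite{HK07}. The natural intermediate model, studied since the work of Ailon and Chazelle \cite{AC06}, assumes only that the coordinates are independent. The tester then has two resources: \emph{samples} from an unknown product distribution $\mu$ on $\R^d$, and \emph{queries} to $f$.

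The query complexity in this model is $d^{1/2+o(1)}$ \cite{BCS20,BCS23b}, but the known sample bounds are far larger. Black, Chakrabarty and Seshadhri \cite{BCS20} use $O((d/\eps)^7)$ samples, and they show that their method cannot work with $o(\sqrt d)$. Harms and Yoshida \cite{HY22} improved the upper bound to $\tO((d/\eps)^3)$, which is the best published bound that we know of. Samples therefore dominate the cost of testing, and it has remained open how many of them are needed.

\subsection{Our Results}

Our first result determines the dependence on the dimension up to logarithmic factors. Counting samples and queries together, an unknown product distribution costs no more than the best known bound for the uniform hypercube.

\begin{Theorem}\label{thm:main}
There is a one-sided $\eps$-tester for monotonicity under unknown product distributions on $\R^d$ that uses $\tO(\sqrt d/\eps^2)$ samples and $\tO(\sqrt d/\eps^2)$ queries.
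\end{Theorem}

\begin{Theorem}\label{thm:sample-lb}
Let $\eps\le 1/8$. Every $\eps$-tester whose number of queries is bounded by a function of $d$ and $\eps$ draws at least $\sqrt d/(5\eps)$ samples. This holds even for adaptive testers with two-sided error.
\end{Theorem}

The testers of \cite{BCS20,HY22,BCS23b} are one-sided and non-adaptive, whereas the tester in Theorem~\ref{thm:main} is adaptive. Our second result is the tradeoff between samples and queries for one-sided non-adaptive testers.

\begin{Theorem}\label{thm:na-ub}
For every integer $s\ge\sqrt d/\eps^2$, there is a one-sided non-adaptive $\eps$-tester that uses $\tO(s)$ samples and $\tO\big(\sqrt d/\eps^2+(d/s)^{3/2}/\eps^4\big)$ queries.
\end{Theorem}

\begin{Theorem}\label{thm:na-lb}
Every one-sided non-adaptive $\frac1{10}$-tester that draws $s\le d/4$ samples makes $\Omega((d/s)^{3/2})$ queries.
\end{Theorem}

Such testers also need $\Omega(\sqrt d)$ queries for small constant $\eps$, however many samples they draw \cite{FLNRRS02}. So Theorem~\ref{thm:na-ub} is tight in $d$ and $s$ up to logarithmic factors. For constant $\eps$, the least possible total of samples and queries is $\tTh(\sqrt d)$ for adaptive one-sided testers and $\tTh(d^{3/5})$ for non-adaptive ones. On the uniform hypercube, in contrast, adaptivity saves at most a factor $d^{o(1)}$.

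\subsection{Technical Overview}

In this overview $\eps$ is constant and logarithmic factors are suppressed.

\paragraph{The Obstacle} The following example is a variant of the \textsf{Centrist} function of \cite{BCS20}. Each coordinate equals $1$ with probability $1/d$, equals $2$ with probability $1/d$, and is $0$ otherwise. Let $f(x)=1$ when some coordinate equals $1$. This function is far from monotone. Among $s$ samples, however, only about $s^2/d$ axes show both rare values, and on the grid spanned by the samples $f$ has distance only about $s/d$. With $s\approx\sqrt d$ we therefore cannot hope for a subgrid that preserves the distance. We must follow the few violations that survive.

\paragraph{Non-Adaptive Upper Bound} We first locate the violations. Measure each coordinate by its quantile, and cut each axis into cells whose width at distance $p$ from an end is $\sqrt{p/d}$. Moving \emph{all} coordinates up by one cell changes the distribution only slightly, so a monotone function barely notices the move. It follows that keeping one random value in each cell preserves the distance to monotonicity. A sorting network then splits the resulting grid into hypercubes, where we apply the isoperimetric inequality of \cite{KMS18}. This gives a large bounded-degree family of violated edges at some position $p$, spread over a length scale $w\ge\sqrt{p/d}$. Our tester lowers some coordinates of a random point to the next smaller sampled value. It finds a violation within $\sqrt d\,(1+s^{-3/2}/w)$ queries.

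\paragraph{Adaptive Upper Bound} For $s=\sqrt d$, this bound is $\sqrt d$ unless the violations lie in the extreme $1/s$ fraction of the axes. In that case we show that they lie on influential axes, and that the rarer they are among the samples, the more influential those axes must be. The tester finds the influential axes by estimating Fourier coefficients on a random subcube. It uses group testing to list those that are pivotal at a random point, and tries a larger value on each of them.

\paragraph{Lower Bounds} We put two atoms on each axis, so close together that seeing one does not help to find the other. A violation is then visible only on an axis where both atoms were sampled. The birthday bound gives Theorem~\ref{thm:sample-lb}. For Theorem~\ref{thm:na-lb} we add decoy axes, which frequently show both atoms and contain no violation.

\subsection{Discussion on the Model}

Samples are unlabeled, so reading $f$ at a sample costs a query. Our testers only compare sampled values on the same axis, and they only query points whose coordinates were sampled. In particular they apply to discrete distributions and to hypergrids of any side length. As in \cite{BCS20,HY22}, we require bounds that do not depend on the support of $\mu$, and both lower bounds use this requirement.

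We do not determine the dependence on $\eps$: Theorems~\ref{thm:main} and~\ref{thm:sample-lb} differ by a factor $1/\eps$. We also do not know whether Theorem~\ref{thm:na-lb} extends to two-sided error.

\subsection{Related Work}

\paragraph{Hypergrids and product spaces} Reductions from the hypergrid to hypercubes appear in \cite{BCS18,BKKM23}, and a directed isoperimetric inequality for the hypergrid is proved in \cite{BCS23a}. Sorting one axis at a time, and the fact that sorting contracts distances, go back to \cite{GGLRS00,DGLRRS99}. We apply these facts to the layers of Batcher's merging network \cite{Bat68}. The analysis of our non-adaptive round follows the persistence argument of \cite{KMS18}. Real-valued functions under product distributions are treated in \cite{AC06,CDJS17}, with bounds that grow with the side length.

\paragraph{Adaptivity} Adaptivity saves a factor $\log(1/\eps)$ on the two-dimensional grid \cite{BRY14}. Chakrabarty and Seshadhri \cite{CS19} use binary search to test monotonicity with a number of queries proportional to the total influence, and our scanning procedure is in the same spirit.

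\paragraph{Shifted product distributions} A shift of order $\sqrt{u(1-u)/d}$ at each quantile $u$ moves a $d$-dimensional product distribution only slightly in Hellinger distance. This device comes from the sample complexity of auctions \cite{GHZ19,GHTZ21}. Teng and Wang \cite{TW25} combine it with a one-sided stability bound to learn item prices. Step~1 of Section~\ref{sec:structure} uses a discrete form of it.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model and collects the tools that we cite. Section~\ref{sec:na} proves Theorem~\ref{thm:na-ub}, and Section~\ref{sec:ad} builds on it to prove Theorem~\ref{thm:main}. The two lower bounds are in Appendices~\ref{sec:lb1} and~\ref{sec:lb2}. Appendix~\ref{sec:deferred} proves two combinatorial claims from Section~\ref{sec:na}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Points are ordered coordinatewise, and $x^{i\to t}$ is the point $x$ with its $i$th coordinate replaced by $t$. A \emph{violation} is a pair $x\le y$ with $f(x)=1$ and $f(y)=0$. It is a \emph{violated edge} if the two points differ in one coordinate. All functions are Borel. We write $\dist_\mu(f)$ for the infimum of $\mu(f\ne g)$ over monotone Boolean $g$, and we omit $\mu$ when it is uniform.

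An \emph{$\eps$-tester} receives independent samples from a product distribution $\mu$ and may query $f$ anywhere. With probability at least $2/3$, it must accept if $f$ is monotone and reject if $\dist_\mu(f)\ge\eps$. It is \emph{one-sided} if it never rejects a monotone function. It is \emph{non-adaptive} if its queries depend only on its samples and coins. We assume $\eps\le1/2$. The symbols $\tO$ and $\tOm$ hide fixed powers of $\log(d/\eps)$.

\subsection{Reduction to the Uniform Distribution}

For the upper bounds we may assume that $\mu$ is uniform on $\X=[0,1)^d$, provided that the tester only compares sampled values and only queries points made of sampled values.

To see this, attach an independent uniform $V\in[0,1]$ to each value $X\sim\mu_i$, and put $U=\mu_i((-\infty,X))+V\mu_i(\{X\})$. Then $U$ is uniform, and $X=Q_i(U)$ almost surely, where $Q_i$ is the quantile function of $\mu_i$. Comparing the pairs $(X,V)$ lexicographically is almost surely the same as comparing the values $U$. So the tester can simulate access to $f\circ Q$, where $Q=(Q_1,\dots,Q_d)$, and a violation of $f\circ Q$ gives a violation of $f$. If $g$ is monotone, then $X\mapsto g(U(X,V))$ is monotone for each fixed vector $V$. Averaging over $V$ gives $\dist(f\circ Q)\ge\dist_\mu(f)$.

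The \emph{reflection} of $f$ is $1-f(\one-x)$. It has the same distance as $f$, and the tester can simulate it by reversing comparisons and answers. We ignore null sets from now on.

\subsection{Rounds and Their Costs}

A \emph{draw} is a fresh uniform value on one axis. Since the coordinates of a sample are independent, $S$ samples supply $S$ draws on every axis. We use this to spend the samples on different axes at different times.

A \emph{round} is a randomized procedure that uses fresh draws and rejects only when it has seen a violation. We charge each round at least one query. Suppose that a round rejects with probability $P$, makes $q_0$ queries in expectation, and uses at most $s_0$ draws in expectation on each axis. Its \emph{query cost} is $q_0/P$ and its \emph{sample cost} is $s_0/P$.

\begin{Lemma}\label{lem:budget}
Consider a list of $\tO(1)$ rounds, none of which ever uses more than $2s$ draws on an axis. Suppose that whenever $\dist(f)\ge\eps$, some round in the list has query cost at most $Q$ and sample cost at most $S$. Then there is a one-sided $\eps$-tester with $\tO(Q)$ queries and $\tO(S+s)$ samples. It is non-adaptive if the rounds are.
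\end{Lemma}

\begin{proof}
Repeat each round until it would exceed $100Q$ queries in total, or $C(S+s\log(2d))$ draws on some axis, where $C$ is a large constant. Consider $\lceil3/P\rceil\le4/P$ repetitions of the good round, with these limits ignored. They all fail to reject with probability at most $e^{-3}$. By Markov's inequality they exceed the query limit with probability at most $0.04$. The number of draws on an axis is a sum of independent variables in $[0,2s]$, with total mean at most $4S$. By the Chernoff bound it exceeds its limit with probability at most $0.01/d$.
\end{proof}

\subsection{Distance and Isoperimetric Inequalities}

Let $P=\prod_iP_i$ and $P'=\prod_iP'_i$ be finitely supported product distributions. Squared Hellinger distance is subadditive over products, which gives the standard bounds
\begin{equation}\label{eq:tv}
d_{TV}(P,P')^2\le\sum_{i,j}\Big(\sqrt{P_i(j)}-\sqrt{P'_i(j)}\Big)^2\le\sum_{i,j}\frac{(P_i(j)-P'_i(j))^2}{P'_i(j)}.
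\end{equation}

The one deep result that we use is the robust directed Talagrand inequality. It was proved in \cite{KMS18} up to a logarithmic factor, which was removed in \cite{PRW22}.

\begin{Theorem}[\cite{KMS18,PRW22}]\label{thm:kms}
There is a constant $c>0$ with the following property. Let $F$ be a Boolean function on a hypercube. Assign each violated edge to one of its two endpoints, and let $N(x)$ be the number of edges assigned to $x$. Then $\E_x\sqrt{N(x)}\ge c\cdot\dist(F)$ for uniform $x$.
\end{Theorem}

\section{$(d/s)^{3/2}$ Upper Bound for Non-Adaptive Testers}\label{sec:na}

Throughout this section $s$ is an integer with $\sqrt d/\eps^2\le s\le\lceil d/\eps^2\rceil$. Larger values of $s$ do not improve the bound in Theorem~\ref{thm:na-ub}.

\subsection{Proof of Theorem~\ref{thm:na-ub}}

The tester repeats Algorithm~\ref{alg:shift}. Its analysis has two steps.

\begin{algorithm}[ht]
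\caption{\textsc{Lowering Coordinates to Neighboring Samples}}\label{alg:shift}
\begin{algorithmic}[1]
\State \textbf{input:} positive integers $m,k\le s$ and $M$, and a probability $\phi\le1/2$.
\State Draw a point $y$. \emph{Select} each axis independently with probability $\phi$.
\For{each selected axis $i$}
\State Make up to $m-1$ draws, and abandon the axis as soon as one exceeds $y_i$.
\State If the axis was not abandoned, make $k$ more draws. If some draw on this axis is below $y_i$, call the axis \emph{ready}, and let $z_i$ be the largest such draw.
\EndFor
\State Put each axis into one of $M$ groups, uniformly and independently.
\State Query $y$. For each group, query the point obtained from $y$ by lowering every ready axis $i$ of the group to $z_i$. Reject if a violation is seen.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Step 1: A far function has many well-spread violated edges.} An \emph{edge weighting} gives a density $\omega_i(x,t)\ge0$ to each edge $(x,x^{i\to t})$, and vanishes unless the edge is violated. Its degrees and its mass are
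\[
\outd_i(x)=\int\omega_i(x,t)\,dt,\qquad \ind_i(y)=\int\omega_i(y^{i\to t},y_i)\,dt,\qquad W=\sum_i\int\outd_i(x)\,dx.
\]

\begin{Lemma}\label{lem:structure}
There are $r=\tO(\sqrt d/\eps)$ and $\alpha=\tOm(\eps)$ with $\alpha\le1$, depending only on $d$ and $\eps$, such that the following holds whenever $\dist(f)\ge\eps$. Either $f$ or its reflection has an edge weighting $\omega$, with parameters $1\le\Delta\le2d$ and $0<w\le p\le1$, such that:
\begin{enumerate}
\item[(a)] $\outd_i+\ind_i\le1$ for every $i$, $\sum_i(\outd_i+\ind_i)\le\Delta$, and $W\ge\alpha\sqrt\Delta$;
\item[(b)] $\omega_i\le8/w$, and $\omega_i(x,t)>0$ only if $x_i\ge1-p$ and $t-x_i\le w$;
\item[(c)] $w\ge\sqrt p/(3r)$, and hence $w\ge1/(9r^2)$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Step 2: Algorithm~\ref{alg:shift} finds one of them.}

\begin{Lemma}\label{lem:shift}
Suppose that $f$ has a weighting as in Lemma~\ref{lem:structure}. There are powers of two $m,k\le s$ and $M,1/\phi\le\mathrm{poly}(d/\eps)$ for which Algorithm~\ref{alg:shift} has sample cost $\tO(\sqrt d/\eps^2)$ and query cost
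\begin{equation}\label{eq:shiftcost}
\tO\left(\frac{\sqrt d}{\eps^2}\Big(1+\frac1{s^{3/2}w}\Big)\right).
\end{equation}
\end{Lemma}

These lemmas, proved in Sections~\ref{sec:structure} and~\ref{sec:shift}, imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:na-ub}]
List Algorithm~\ref{alg:shift} with all $\tO(1)$ parameter choices, for $f$ and for its reflection. Since $1/w\le9r^2=\tO(d/\eps^2)$, the bound \eqref{eq:shiftcost} is $\tO(\sqrt d/\eps^2+(d/s)^{3/2}/\eps^4)$. Now apply Lemma~\ref{lem:budget}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shift}}\label{sec:shift}

Let $\theta=\phi/M$, and let $y^\downarrow$ be the point queried for the first group. Lowering many coordinates by one rank has little effect on the distribution.

\begin{Claim}\label{clm:shift}
The law of $y^\downarrow$ is within total variation distance $\theta\sqrt{2d/k}$ of uniform.
\end{Claim}

\begin{proof}
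Imagine that on every axis all $K=m+k$ values, including $y_i$, are drawn. The rank of $y_i$ among them is uniform, and all ranks are independent of the sorted values. Let $a_j$ be the probability that a selected axis is ready, given that $y_i$ has rank $j$. Then $0=a_1\le a_2\le\dots\le a_K\le1$. Put $a_{K+1}=0$. The coordinate $y_i^\downarrow$ has rank $j$ with probability $(1+\theta(a_{j+1}-a_j))/K$. Since $\sum_j(a_{j+1}-a_j)^2\le2$, each axis contributes at most $2\theta^2/K$ to the right side of \eqref{eq:tv}.
\end{proof}

\paragraph{Choosing the parameters.} Let $k$ be the largest power of two not exceeding $\max\{1,\min\{s,1/(2w)\}\}$. Define $m$ in the same way, with $p$ in place of $w$. Put
\[
\rho=kw/32,\qquad\sigma=W/\Delta.
\]
Let $\phi$ be the largest power of two not exceeding $\min\{1/2,1/(4\rho\Delta)\}$. Let $M\ge1$ be the least power of two with $\theta\sqrt{2d/k}\le\sigma/16$.

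\paragraph{The rejection probability.} We show that the round rejects with probability
\begin{equation}\label{eq:P}
P\ge\phi\rho W/4.
\end{equation}
If $(y^\downarrow,y)$ is a violation with probability at least $\sigma/16$, this holds because $\phi\rho W\le\sigma/4$. Assume otherwise. Let $\beta(u)$ be the probability that $f(y)=1$ and $f(y^\downarrow)=0$, given $y=u$. By Claim~\ref{clm:shift},
\[
\int\beta=\E f(y)-\E f(y^\downarrow)+\Pr[f(y^\downarrow)=1,\,f(y)=0]\le\sigma/8.
\]

Given $y$ and that axis $i$ is selected, let $\kappa(t,y_i)$ be the density of the event that $i$ is ready with $z_i=t$. This event occurs if the first $m-1$ draws are below $t$, one of the next $k$ equals $t$, and the others avoid $(t,y_i)$. So, by (b), on the support of $\omega$ we have
\[
\kappa(t,y_i)\ge k\,t^{m-1}(1-w)^{k-1}\ge k/4\ge\rho\,\omega_i(y^{i\to t},y_i).
\]
For the analysis, \emph{tag} each ready axis independently with probability $\rho\,\omega_i(y^{i\to z_i},y_i)/\kappa(z_i,y_i)$. Given $y$, the axes are then tagged independently, with probabilities $\phi\rho\,\ind_i(y)$. The number $N$ of tagged axes satisfies
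\[
\E N=\phi\rho W,\qquad\E[N(N-1)]\le\phi\rho\Delta\cdot\E N\le\E N/4.
\]

If $i$ is tagged, then $f(y)=0$ and $f(u)=1$ for $u=y^{i\to z_i}$. Call $i$ \emph{spoiled} if $f$ is $0$ at the point of its group. That point is distributed as $u^\downarrow$, conditioned on axis $i$ not being both selected and in the first group. The conditioning event has probability $1-\theta\ge1/2$, so $i$ is spoiled with probability at most $2\beta(u)$. The expected number of spoiled axes is therefore at most
\[
2\phi\rho\sum_i\int\beta(u)\,\outd_i(u)\,du\le2\phi\rho\Delta\cdot\sigma/8=\E N/4.
\]
The round rejects if some tagged axis is not spoiled. Inclusion--exclusion gives $P\ge(1-\frac14-\frac18)\E N$, which proves \eqref{eq:P}.

\paragraph{Bounding the costs.} We have $k\ge\frac14\min\{s,1/w\}$ and $m\ge\frac14\min\{s,1/p\}$. By (c), $1/(sw)\le9r^2/s=\tO(\sqrt d)$, so $1/\rho=\tO(\sqrt d)$. By (a), $W\ge\alpha$, $\sigma W\ge\alpha^2$ and $1/\sigma\le\sqrt{2d}/\alpha$. Hence
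\[
1/P=O\big(1/(\rho W)+1/\sigma\big)=\tO(\sqrt d/\eps).
\]

The round makes $M+1=O(1+\phi\sqrt{d/k}/\sigma)$ queries. Its query cost is thus
\[
O\Big(\frac1P+\frac{\sqrt{d/k}}{\sigma\rho W}\Big)=O\Big(\frac1P+\frac{\sqrt d}{\alpha^2k^{3/2}w}\Big).
\]
Either $k\ge s/4$ or $kw\ge1/4$, and \eqref{eq:shiftcost} follows in both cases.

A selected axis survives its first $j$ draws with probability $1/(j+1)$. So each axis uses $O(\log(2m)+\phi k/m)$ draws in expectation, and never more than $2s$. The sample cost is $\tO(1/P+1/(mwW))$. Finally, (c) gives
\[
\frac1{mw}\le\frac{4p}w+\frac4{sw}\le12r+\tO(\sqrt d),
\]
so the sample cost is $\tO(\sqrt d/\eps^2)$. \qed

\subsection{Locating the Violations: Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

\noindent\textbf{Step 1: One value per cell preserves the distance.} Cut $[0,1)$ into $2r$ consecutive cells, where the $j$th cell has length
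\[
\ell_j=\frac{\min\{j,\,2r+1-j\}}{r(r+1)}.
\]
A \emph{box} is a product of cells. On each axis, choose an independent uniform representative in each cell. Let $\pi(x)$ replace every coordinate of $x$ by the representative of its cell, and put $f_\pi=f\circ\pi$.

Let $x$ be uniform, let $J\in[2r]^d$ index its box, and let $J^+=J+\one$. With $\ell_0=\ell_{2r+1}=0$, we have
\[
\sum_{j=1}^{2r+1}\big(\sqrt{\ell_j}-\sqrt{\ell_{j-1}}\big)^2=\frac2{r(r+1)}\sum_{j=1}^r\big(\sqrt j-\sqrt{j-1}\big)^2\le\frac{2(1+\ln r)}{r^2}.
\]
By \eqref{eq:tv}, we can choose $r=\tO(\sqrt d/\eps)$ so that $\tau:=d_{TV}(J,J^+)\le\eps/8$.

A nearest monotone function $g$ to $f_\pi$ can be taken constant on boxes. Indeed, composing any monotone function with an independent copy of $\pi$ preserves its expected distance to $f_\pi$. View $g$ and $f_\pi$ as functions of the box index, with value $1$ outside $[2r]^d$. Since $g$ is monotone, $\Pr[g(J)\ne g(J^+)]=\E g(J^+)-\E g(J)\le\tau$. Also $\Pr[g(J^+)\ne f_\pi(J^+)]\le\dist(f_\pi)+\tau$. So for every $\pi$,
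\[
\Pr[f_\pi(J)\ne f_\pi(J^+)]\le2\dist(f_\pi)+2\tau.
\]

Now let $\pi$ be random, and put $\eta=\E\,\dist(f_\pi)$. Given $J$, the bits $f(x)$, $f_\pi(J)$ and $f_\pi(J^+)$ are independent, and the first two have the same law. Comparing each of these two with the third gives $\Pr[f(x)\ne f_\pi(x)]\le4\eta+4\tau$. Thus $\eps\le5\eta+4\tau$, and
\begin{equation}\label{eq:eta}
\eta\ge\eps/10.
\end{equation}

\noindent\textbf{Step 2: From the grid to hypercubes.} Let $\gamma=\eps/(80dr)$, let $K=\lceil\log_2(1/\gamma)\rceil$, and let $c$ be uniform in $[\gamma,2\gamma]^d$. A \emph{layer with stride $j$} consists of a measure-preserving involution $\iota_i$ of $[0,1)$ for each axis, which moves every point by $0$ or $\pm jc_i$. It partitions $\X$ into the hypercubes $H(x)=\prod_i\{x_i,\iota_i(x_i)\}$. A uniform point is uniform within its hypercube. The next claim is proved in Appendix~\ref{sec:deferred}.

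\begin{Claim}\label{clm:sort}
There are $K(K+1)$ layers, whose strides do not depend on $c$, with the following property. For every Boolean $F$ on $\X$, there is a Boolean $g$ that is nondecreasing under steps of length $c_i$ along each axis $i$, such that
\[
\Pr_x[F(x)\ne g(x)]\le2\sum_{\text{layers}}\E_x\,\dist\big(F|_{H(x)}\big).
\]
\end{Claim}

Apply the claim to $F=f_\pi$. Round $x$ down to a point $\bar x$ of a uniformly shifted lattice with spacings $c_i$. The function that equals $g(\bar x)$ when $\bar x\in\X$, and $0$ otherwise, is monotone. The displacement $x-\bar x$ is independent of $x$, so $\bar x$ has density at most $1$. Moreover, $\bar x$ lies in the box of $x$ except with probability $4dr\gamma=\eps/20$. Hence $\dist(f_\pi)\le\Pr[f_\pi\ne g]+\eps/20$. By \eqref{eq:eta}, some fixed layer satisfies
\[
\E_{\pi,c,x}\,\dist\big(f_\pi|_{H(x)}\big)\ge\frac{\eps}{40K(K+1)}=\tOm(\eps).
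\]

\noindent\textbf{Step 3: Bounding the degrees.} We use the following consequence of Theorem~\ref{thm:kms}, also proved in Appendix~\ref{sec:deferred}.

\begin{Claim}\label{clm:degree}
Let $F$ be a Boolean function on a hypercube $H$ of dimension at most $d$. For $\Delta=1,2,4,\dots,2^{\lceil\log_2d\rceil}$ there are sets $E_\Delta$ of violated edges, of maximum degree at most $\Delta$, such that $\dist(F)=O\big(\sum_\Delta|E_\Delta|/(|H|\sqrt\Delta)\big)$.
\end{Claim}

Choose these sets in each hypercube by a fixed rule. Then fix a value of $\Delta$ for which $\E[|E_\Delta|/|H|]=\tOm(\eps)\sqrt\Delta$. Define a measure on edges by the following experiment. Pick $\pi$, $c$ and a uniform $x$. For each edge $(x,x')\in E_\Delta$ that goes up from $x$, put unit mass on $(\pi(x),\pi(x'))$. This pair is a violated edge of $f$, and its endpoints lie in different boxes. The total mass is $\tOm(\eps)\sqrt\Delta$. The involutions preserve measure and $\pi(x)$ is uniform, so the degree bounds in (a) hold.

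\medskip
\noindent\textbf{Step 4: Bounding the density.} Consider edges in direction $i$ from a cell $I$ to a higher cell $I'$. Let $\delta$ be the length of the gap between the two cells, and let $\lambda=|I|+\delta+|I'|$. The representatives are independent and uniform. So on these edges our measure has a density, which is at most
\[
\frac{\Pr[x_i\in I,\ \iota_i(x_i)\in I']}{|I|\,|I'|}.
\]
The numerator is at most $\min\{|I|,|I'|\}$. If the layer has stride $j$, then $jc_i$ is uniform on $[j\gamma,2j\gamma]$ and independent of $x_i$. So the numerator is also at most $|I||I'|/(j\gamma)$, and it vanishes unless $2j\gamma\ge\delta$. The density is therefore at most $\min\{1/|I|,\,1/|I'|,\,2/\delta\}\le4/\lambda$.

Let $\nu=\min\{1-\inf I,\ \sup I'\}$, so that $\lambda\le\nu\le1$. We claim that $\lambda\ge\sqrt\nu/(2r)$. By symmetry assume that $\nu=1-\inf I$, and let $I$ be the $a$th cell from the top. If $a\le r$, then $\nu\le a^2/r^2$ and $\lambda\ge|I|\ge a/(2r^2)$. If $a>r$, then $\inf I<1/2<\sup I'$, so $\lambda$ is at least the length $1/(r+1)$ of a central cell. The claim holds in both cases.

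Round $\lambda$ and $\nu$ up to powers of two $w$ and $p$. Classify the edges by $w$, by $p$, and by which term attains the minimum in $\nu$. There are $O(\log^2r)$ classes. Keep the heaviest, and reflect if the second term attains the minimum. The resulting weighting satisfies (a), (b) and (c). \qed

\section{$\sqrt d/\eps^2$ Upper Bound for Samples and Queries}\label{sec:ad}

Fix $s=\lceil\sqrt d/\eps^2\rceil$. If $s>d$, then $\eps<d^{-1/4}$ and $(d/s)^{3/2}/\eps^4\le d^{3/4}/\eps\le\sqrt d/\eps^2$, so Theorem~\ref{thm:na-ub} already gives Theorem~\ref{thm:main}. Assume that $s\le d$, and put
\[
n=d/s\in[1,\eps^2\sqrt d],\qquad Z=[1-1/s,1).
\]

\subsection{The Adaptive Rounds: Proof of Theorem~\ref{thm:main}}

\paragraph{The random cube.} On each axis $i$, make two draws and call them $b_i<t_i$. Then make up to $s-2$ further draws, stopping as soon as one exceeds $t_i$. If none does, call the axis \emph{active}. For an active axis, make $s$ more draws and let the \emph{probe} $t_i'$ be their maximum. Freeze each inactive axis at $b_i$ or $t_i$, chosen by a fair coin. Let $A$ be the set of active axes. The \emph{cube} consists of the points whose active coordinates lie in $\{b_i,t_i\}$ and whose other coordinates take their frozen values.

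This construction has the following properties.
\begin{enumerate}
\item[(F1)] The axes are independent, and a uniform vertex of the random cube is uniform on $\X$.
\item[(F2)] The event that $i$ is active with $(b_i,t_i)=(b,t)$ has density $2t^{s-2}$ for $b<t$. This lies in $[2/e,2]$ when $t\in Z$.
\item[(F3)] Given the cube, the probes are independent, each with density at least $s/e$ on $Z$.
\item[(F4)] Each axis is active with probability $2/s$. It uses $O(\log s)$ draws in expectation, and at most $2s$.
\end{enumerate}
Put $\alpha_1=\alpha/(2\lceil\log_2(2d/\alpha)\rceil)$. Since $\E|A|=2n$, the Chernoff bound gives an integer $\bar n=\tO(n)$ with
\begin{equation}\label{eq:nbar}
d\cdot\Pr[|A|>\bar n]\le\alpha_1/200.
\end{equation}

For a fixed cube, an active axis $i$ and a uniform vertex $u$, define
\[
D_i^+=\Pr[f(u^{i\to t_i})>f(u^{i\to b_i})],\qquad D_i^-=\Pr[f(u^{i\to t_i})<f(u^{i\to b_i})],\qquad D_i=D_i^+-D_i^-.
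\]
The numbers $D_i/2$ are the degree-one Fourier coefficients of $f$ on the cube. Hence $\sum_{i\in A}D_i^2\le1$ by Parseval's identity. By Hoeffding's inequality, $O(\log(2d)/D^2)$ random vertices suffice to estimate all the $D_i$ within $D/4$, with probability at least $1/2$.

\paragraph{Checks and scans.} Let $B\subseteq A$ have at most $L$ elements. A \emph{trial} picks a uniform vertex $u$ and gives each axis of $B$ an independent uniform label in $\{0,1\}^\lambda$, where $\lambda=\lceil\log_2(2d)\rceil$. For a binary string $\xi$ of length at most $\lambda$, let $B_\xi$ be the set of axes whose labels begin with $\xi$. Let $u^\xi$ be the point $u$ with every axis $i\in B_\xi$ set to $b_i$. Each of the following procedures uses a fresh trial.
\begin{itemize}
\item A \emph{check} picks each $i\in B$ with probability $1/L$, and picks nothing with the remaining probability. It queries $u$, $u^{i\to b_i}$, and $u^\xi$ for every prefix $\xi$ of the label of $i$. It rejects if two of these points form a violation.
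\item A \emph{scan} queries $u$. If $f(u)=1$, it explores the binary tree of strings from the root. At a node $\xi$ it queries $u^\xi$, and it continues to the children only if $f(u^\xi)=0$. At a leaf with $f(u^\xi)=0$ and $B_\xi=\{i\}$, it queries $u^{i\to t_i'}$. It rejects if $(u,u^{i\to t_i'})$ is a violation.
\end{itemize}

\begin{algorithm}[ht]
\caption{\textsc{Searching the Influential Axes}}\label{alg:ad}
\begin{algorithmic}[1]
\State \textbf{input:} a mode I, II or III$(D)$, where $D\in[\alpha_1/(640n),1]$ is a power of two.
\State Generate a random cube. Give up if $|A|>\bar n$. In every mode, stop at the first rejection.
\State \textbf{Mode I:} with $B=A$ and $L=\bar n$, run one check.
\State \textbf{Mode II:} with $B=A$ and $L=\bar n$, run $\lceil\sqrt L\,\rceil$ checks and then one scan.
\State \textbf{Mode III$(D)$:} estimate all the $D_i$ within $D/4$. Let $B$ contain the axes whose estimate is at least $3D/4$, and let $L=4/D^2$. Give up if $|B|>L$. Otherwise run $L$ checks and then $1/D$ scans.
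\end{algorithmic}
\end{algorithm}

\begin{Lemma}\label{lem:tail}
Suppose that $f$ has a weighting as in Lemma~\ref{lem:structure} with $p<1/s$. Then some mode of Algorithm~\ref{alg:ad} has query cost and sample cost $\tO(n/\eps^3)$.
\end{Lemma}

The rest of the section proves this lemma. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List all parameter choices of Algorithm~\ref{alg:shift} and all modes of Algorithm~\ref{alg:ad}, for $f$ and for its reflection. Suppose that $\dist(f)\ge\eps$, and take the weighting of Lemma~\ref{lem:structure}.

If $p\ge1/s$, then (c) gives $1/(s^{3/2}w)\le3r/s=\tO(1)$. By Lemma~\ref{lem:shift}, some round has both costs $\tO(\sqrt d/\eps^2)$. If $p<1/s$, then Lemma~\ref{lem:tail} gives a round with both costs $\tO(n/\eps^3)=\tO(\sqrt d/\eps)$. Lemma~\ref{lem:budget} completes the proof.
\end{proof}

\subsection{Rare Violations Lie on Influential Axes}

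Fix a weighting with $p<1/s$. Both endpoints of each of its edges in direction $i$ have their $i$th coordinate in $Z$. Let $\zeta_i(x)$ be the measure of $\{t>x_i:f(x^{i\to t})=0\}$.

Consider a line in direction $i$ and a number $\zeta\ge0$. The points of the line with $\zeta_i\le\zeta$ form a final segment, in which the zeros of $f$ have measure at most $\zeta$. Edges that start in this segment end at those zeros, and $\ind_i\le1$. Hence
\begin{equation}\label{eq:line}
\int\outd_i(x)\,\one[\zeta_i(x)\le\zeta]\,dx_i\le\zeta\qquad\text{on every line in direction }i.
\end{equation}
In particular, lower endpoints with $\zeta_i\le W/(2d)$ carry at most half of the mass. Split the others into dyadic classes according to $\zeta_i$. We obtain a value $\zeta\le1/s$ for which the \emph{marks}
\[
a_i(x)=\outd_i(x)\,\one[\zeta<\zeta_i(x)\le2\zeta]
\]
have total mass $W_1=\sum_i\int a_i\ge(\alpha_1/\alpha)W\ge\alpha_1$. By \eqref{eq:line}, the marks $a_i$ on any line in direction $i$ integrate to at most $2\zeta$.

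For the rest of this section put $\rho=s\zeta\le1$. By (F3), if $a_i(x)>0$, then raising coordinate $i$ of $x$ to the probe gives a violation with probability at least $\rho/e$.

For a fixed cube and $i\in A$, define
\[
v_i=\E_u\big[a_i(u^{i\to t_i})\,\one[f(u^{i\to b_i})=0]\big].
\]
Marks lie on ones of $f$ and are at most $1$, so $v_i\le D_i^+$. The next claim is the key to the adaptive tester. It says that when $\rho$ is small, little of the marked mass can lie on axes of small influence.

\begin{Claim}\label{clm:key}
For every $D_0>0$, we have $\E\sum_{i\in A}v_i\,\one[D_i^+\le D_0]\le16\,n\rho D_0$.
\end{Claim}

\begin{proof}
Fix an axis $i$, the outcomes on all other axes, and the value $b_i=b$. A uniform vertex determines a random line in direction $i$. Let $\nu$ be its law, restricted to the lines on which $f$ is $0$ at $b$. As functions of $t=t_i>b$, the quantities $D_i^+(t)$ and $v_i(t)$ are the $\nu$-integrals of $f$ and of $a_i$ at height $t$.

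Let $\Gamma=\{t\in Z:t>b,\ D_i^+(t)\le D_0\}$. Let $\Gamma_1$ be the top part of $\Gamma$, of measure $\min\{|\Gamma|,4\zeta\}$. Then $\int_{\Gamma_1}v_i\le4\zeta D_0$.

Suppose that a line has a mark in $\Gamma\setminus\Gamma_1$. Then $|\Gamma_1|=4\zeta$, and the zeros above that mark have measure at most $2\zeta$. So $f=1$ on at least half of $\Gamma_1$ along this line. Since $D_i^+\le D_0$ on $\Gamma_1$, such lines have $\nu$-measure at most $2D_0$. Each of them carries marks of total mass at most $2\zeta$. Hence $\int_{\Gamma\setminus\Gamma_1}v_i\le4\zeta D_0$.

Thus $\int_\Gamma v_i\le8\zeta D_0$. Integrate over $b$, using the bound $2$ on the density in (F2), and sum over the $d$ axes. The result is $16d\zeta D_0=16n\rho D_0$.
\end{proof}

For a power of two $D$, let
\[
G=\{i\in A:D\le D_i<2D,\ v_i\le4D\},
\]
with the convention that $G=\emptyset$ when $|A|>\bar n$.

\begin{Lemma}\label{lem:heavy}
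Either Mode I has query cost $\tO(n/\eps)$, or there is a power of two $D\le1$ such that
\[
D\ge\frac{W_1}{640\,n\rho}\qquad\text{and}\qquad W_2:=\E\sum_{i\in G}v_i=\tOm(W).
\]
\end{Lemma}

\begin{proof}
Let $\Lambda=\E\sum_{i\in A}D_i^-$. On a cube with $|A|\le\bar n$, a check rejects with probability at least $\sum_iD_i^-/(2\bar n)$, and it makes $\tO(1)$ queries. If $\Lambda\ge W_1/100$, then by \eqref{eq:nbar} Mode I rejects with probability at least $W_1/(400\bar n)$, and we are done. Assume that $\Lambda<W_1/100$.

Let $\bar v_i=\E_u\,a_i(u^{i\to t_i})$. By (F1) and (F2), $\E\sum_{i\in A}\bar v_i\ge(2/e)W_1$. The difference $\bar v_i-v_i$ comes from lines on which $f$ is $1$ at $b_i$. On such a line, the marks above $b_i$ have mass at most the measure of the zeros in $Z$ above $b_i$, again because $\ind_i\le1$. Each of those zeros forms a violated edge with $b_i$. The density in (F2) varies by a factor of at most $e$ over $t\in Z$, so $\E\sum_{i\in A}(\bar v_i-v_i)\le e\Lambda$. Therefore $\E\sum_{i\in A}v_i\ge0.7W_1$.

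Put $D_0=W_1/(160n\rho)$, and discard three kinds of terms from this sum.
\begin{itemize}
\item Axes with $D_i^+\le D_0$ contribute at most $W_1/10$, by Claim~\ref{clm:key}.
\item Axes with $D_i^+<2D_i^-$ contribute at most $2\Lambda\le W_1/50$.
\item Cubes with $|A|>\bar n$ contribute at most $W_1/200$, by \eqref{eq:nbar}.
\end{itemize}
At least $W_1/2$ remains. Every remaining axis has $D_i\ge D_i^+/2>D_0/2$ and $v_i\le2D_i$. Split these axes into $\tO(1)$ dyadic classes according to $D_i$, and take the heaviest class.
\end{proof}

\subsection{Analysis of Checks and Scans: Proof of Lemma~\ref{lem:tail}}

\begin{Claim}\label{clm:scancost}
Fix the cube and $B$. Suppose that a scan is run only if at least $\sqrt L$ preceding checks did not reject. Then it makes $\tO(\sqrt L)$ queries in expectation.
\end{Claim}

\begin{proof}
A scan makes two queries, plus at most two for each node $\xi$ with $f(u)=1$ and $f(u^\xi)=0$. For a node at depth $j$,
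\[
\Pr[f(u)=1,\,f(u^\xi)=0]=\E f(u)-\E f(u^\xi)+\Pr[f(u)=0,\,f(u^\xi)=1].
\]
In $u^\xi$ the axes of $B$ are independent, and each equals $t_i$ with probability $(1-2^{-j})/2$. By \eqref{eq:tv}, the difference of expectations is at most $2^{-j}\sqrt L$. Summing over the $2^j$ nodes at depth $j$ gives at most $\sqrt L$.

Let $P_0$ be the rejection probability of a check. The nodes at depth $j$ with $f(u)<f(u^\xi)$ have disjoint nonempty sets $B_\xi$, and a check rejects if it picks an axis from one of these sets. So the expected number of such nodes is at most $LP_0$.

A scan therefore makes $\tO(\sqrt L+LP_0)$ queries in expectation. It is run with probability at most $(1-P_0)^{\sqrt L}$, and $P_0(1-P_0)^{\sqrt L}\le1/\sqrt L$.
\end{proof}

Let $D$ and $G$ be as in Lemma~\ref{lem:heavy}, and put $\Delta'=\min\{\Delta,\bar n\}$. When $|A|\le\bar n$, every vertex $u$ satisfies $\sum_{i\in A}a_i(u)\le\Delta'$.

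\begin{Claim}\label{clm:success}
Fix a cube with $|A|\le\bar n$ and a set $B\supseteq G$ with $|B|\le L$. There are $h,m\in[0,\Delta']$ with $h+m\ge\frac14\sum_{i\in G}v_i$ such that:
\begin{enumerate}
\item[(i)] a check rejects with probability at least $m/L$;
\item[(ii)] for $1\le k\le1/D$, a sequence of $k$ scans rejects with probability $\Omega(h\min\{k\rho,1/\Delta'\})$, over the trials and the probes.
\end{enumerate}
\end{Claim}

\begin{proof}
In a trial, call $i\in G$ \emph{pivotal} if $u_i=t_i$, $a_i(u)>0$, $f(u^{i\to b_i})=0$, and no other axis has the same label. Give a pivotal axis the weight $a_i(u)$. The label of $i$ is unique with probability at least $1/2$, so the expected weight of $i$ lies between $v_i/4$ and $v_i/2$.

A pivotal axis is \emph{hit} if $f(u^\xi)=0$ for every prefix $\xi$ of its label, and is \emph{missed} otherwise. Let $h_i$ and $m_i$ be its expected weights on these two events. Put $h=\sum_ih_i$ and $m=\sum_im_i$. These numbers have the stated size.

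If $i$ is missed, then $(u^\xi,u^{i\to b_i})$ is a violation for some prefix $\xi$, and a check that picks $i$ sees it. This proves (i).

If $i$ is hit, a scan queries $u^{i\to t_i'}$. Let $Y_{ij}$ be the weight of $i$ in the $j$th scan if it is hit there, and $0$ otherwise. Define
\[
X=\sum_{i\in G}\Big(1-\prod_{j=1}^k(1-Y_{ij})\Big).
\]
At least $X$ distinct axes are hit, and $X\le k\Delta'$. Since $kh_i\le kv_i/2\le2$, we have
\[
\E X=\sum_i\big(1-(1-h_i)^k\big)\ge kh/3.
\]
The variables $Y_{ij}$ do not depend on the probes. Given the trials, each axis that is hit yields a violation with probability at least $\rho/e$, independently across axes, by (F3). So the scans reject with probability at least $1-e^{-\rho X/e}$. By concavity on $[0,k\Delta']$, this is $\Omega(X\min\{\rho,1/(k\Delta')\})$. Taking expectations proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By (F4), the sample cost of any mode is at most $O(\log s)$ times its query cost, so we bound only the latter. We may assume the second alternative of Lemma~\ref{lem:heavy}. Then $W_2=\tOm(W)$ and $1/D=\tO(n\rho/W)$. Also $D\ge\alpha_1/(640n)$, so Mode III$(D)$ is available.

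\medskip
\noindent\textbf{Case 1: $\rho\le1/\sqrt n$.} We use Mode III$(D)$. By Claim~\ref{clm:scancost}, it makes $\tO(1/D^2)$ queries in expectation. Given the cube, all estimates are accurate with probability at least $1/2$. In that event $G\subseteq B$, and every $i\in B$ has $D_i\ge D/2$, so $|B|\le L$ by Parseval's identity.

By Claim~\ref{clm:success}, the $L$ checks reject with probability at least $1-e^{-m}=\Omega(m/\Delta')$. The scans reject with probability $\Omega(h\min\{\rho/D,1/\Delta'\})$. Averaging over cubes, the round rejects with probability $\tOm(W\min\{\rho/D,1/\Delta\})$. Its query cost is
\[
\tO\Big(\frac1{D\rho W}+\frac{\Delta}{D^2W}\Big)=\tO\Big(\frac n{W^2}+\frac{\Delta\,n^2\rho^2}{W^3}\Big)=\tO\Big(\frac n{\alpha^3}\Big),
\]
where the last step uses $n\rho^2\le1$ and $W\ge\alpha\sqrt\Delta$.

\medskip
\noindent\textbf{Case 2: $\rho>1/\sqrt n$.} Apply Claim~\ref{clm:success} with $B=A$, and set $h=m=0$ when $|A|>\bar n$. Then $\E[h+m]\ge W_2/4$.

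If $\E m\ge W_2/8$, Mode I rejects with probability $\tOm(W/n)$, and its query cost is $\tO(n/\alpha)$. Otherwise $\E h\ge W_2/8$. Mode II then rejects with probability $\tOm(W\min\{\rho,1/\Delta'\})$, and it makes $\tO(\sqrt n)$ queries in expectation. We have $1/(\rho W)\le\sqrt n/\alpha$ and $\Delta'/W\le\sqrt{\bar n}/\alpha$. So its query cost is also $\tO(n/\alpha)$.

Since $\alpha=\tOm(\eps)$, the cost is $\tO(n/\eps^3)$ in both cases.
\end{proof}

\appendix

\section{$\sqrt d/\eps$ Lower Bound for Sample Complexity}\label{sec:lb1}

\paragraph{The hidden pair.} Both lower bounds use the following construction. Let $q$ bound the number of queries, and let $T=100d(2q+1)$. Independently on each axis, choose $a_i$ uniformly in $[1,2]$ and $K_i$ uniformly in $[T]$. Put
\[
h_i=2^{-K_i}/T,\qquad b_i=a_i+h_i,\qquad c_i=a_i+2h_i.
\]
The \emph{windows} of the axis are $L_i=[a_i,b_i)$ and $R_i=[b_i,c_i]$. Let $\chi_i$ be the indicator of $L_i\cup(c_i,\infty)$. Every violation of $\chi_i$ goes from $L_i$ to $R_i$. The distribution on axis $i$ will be supported on $\{0,a_i,c_i\}$.

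\begin{Claim}\label{clm:hidden}
On each axis reveal one of $a_i,c_i$ or both, by a rule independent of these values. Choose $q$ points using only the revealed values and independent randomness. With probability at least $0.99$, no point has its $i$th coordinate in $R_i$ on an axis where only $a_i$ was revealed, or in $L_i$ on an axis where only $c_i$ was revealed.
\end{Claim}

\begin{proof}
Given $a_i$, the index $K_i$ is uniform, and a fixed real number lies in $R_i$ for at most two values of $K_i$. Except with probability $1/T$, we have $c_i\in[1+1/T,2]$. Given such a $c_i$, the index $K_i$ is again uniform, and a fixed real number lies in $L_i$ for at most one value of $K_i$. A union bound gives failure probability at most $d(2q+1)/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample-lb}]
Let $\eta=2\eps/d$. In the \emph{far instance}, $\mu_i$ has mass $\eta$ at each of $a_i$ and $c_i$ and its remaining mass at $0$, and $f(x)=\bigvee_i\chi_i(x_i)$. Let $e_i$ denote the $i$th unit vector. The pairs $(a_ie_i,c_ie_i)$ are disjoint violations, and each of their endpoints has mass $\eta(1-2\eta)^{d-1}$. Thus $\dist_\mu(f)\ge2\eps(1-4\eps)\ge\eps$.

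In the \emph{monotone instance}, each axis retains one of $a_i,c_i$, chosen by a fair coin. The retained value has mass $2\eta$, and $0$ has the rest. Replace $\chi_i(t)$ by $\one[t\ge a_i]$ if $a_i$ is retained, and by $\one[t>c_i]$ if $c_i$ is retained. The disjunction of these functions is monotone. The replacement changes $\chi_i$ only on $R_i$ in the first case, and only on $L_i$ in the second.

Couple the two instances so that their $s$ samples have nonzero entries in the same positions, and so that the first nonzero entry on each axis is the retained value. The samples then agree unless some axis has two nonzero entries. This has probability at most $d\binom s2(2\eta)^2\le8s^2\eps^2/d$.

The run of the tester on the monotone instance depends on the construction only through the retained values and the coins that chose them. By Claim~\ref{clm:hidden}, with probability at least $0.99$ it makes no query on which the two functions differ. The two acceptance probabilities must differ by at least $1/3$. Hence $8s^2\eps^2/d\ge1/3-0.01>8/25$, which proves the theorem.
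\end{proof}

\section{$(d/s)^{3/2}$ Lower Bound for Non-Adaptive Testers}\label{sec:lb2}

\paragraph{The hard instance.} Let $n=d/s\ge4$, and choose hidden pairs as in Appendix~\ref{sec:lb1}. Make each axis \emph{special} independently with probability $1/2$. The distribution $\mu_i$ has mass $\eta_i$ at each of $a_i$ and $c_i$ and its remaining mass at $0$. Here $\eta_i=1/d$ on special axes and $\eta_i=1/(4s)$ on the others.

Let $|x|=\#\{i:x_i\ge b_i\}$, which does not depend on which axes are special. Put $\bar w=1/2+n/8$, and define
\[
f(x)=\begin{cases}
1&\text{if }|x|>\bar w+11\sqrt n,\\
0&\text{if }|x|<\bar w-11\sqrt n,\\
\bigvee_{i\text{ special}}\chi_i(x_i)&\text{otherwise.}
\end{cases}
\]
We call the set of points in the third case the \emph{band}.

\begin{Lemma}\label{lem:far}
With probability at least $1/6$, the instance satisfies $\dist_\mu(f)\ge1/10$.
\end{Lemma}

\begin{proof}
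Consider the points $x$ that satisfy $\big||x|-\bar w\big|\le10\sqrt n$ and have exactly one nonzero special coordinate $i$, with $x_i=a_i$. Let $Y$ be their total mass. Raising that coordinate to $c_i$ gives disjoint violations whose two endpoints have equal mass. Hence $Y\le\dist_\mu(f)\le1/2$.

Averaged over the choice of special axes, each coordinate is special and nonzero with probability $1/d$, independently. The weight $|x|$ is binomial with mean $\bar w\le n$. By Chebyshev's inequality,
\[
\E Y\ge\tfrac12(1-1/d)^{d-1}-0.01\ge0.17.
\]
Therefore $\Pr[Y\ge0.1]\ge0.07/0.4>1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:na-lb}]
Answers that contain no violation agree with some monotone function. So a one-sided tester can reject only if its $q$ queries contain a violation. By Lemma~\ref{lem:far}, this must happen with probability at least $1/9$.

Both points of a violation $(x,y)$ lie in the band, and $x_i\in L_i$ and $y_i\in R_i$ for some special axis $i$. Call an axis \emph{seen} if both $a_i$ and $c_i$ occur among the samples. On any other axis, reveal $c_i$ if it occurs and $a_i$ otherwise. By Claim~\ref{clm:hidden}, with probability at least $0.99$ the queries meet both windows only on seen axes.

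Now condition on the hidden pairs, the samples and the coins of the tester. This fixes the queries and the band. We use the spanning forest argument of \cite{FLNRRS02}. Join two queries in the band if they are comparable. Across such an edge, at most $22\sqrt n$ of the bits $\one[x_i\ge b_i]$ change. A spanning forest has fewer than $q$ edges. So there are at most $22q\sqrt n$ axes whose bit is not constant on every component. The axis $i$ of a violation must be one of them.

A seen axis has $j\ge2$ nonzero entries among the samples. Its conditional probability of being special is at most the likelihood ratio
\[
\Big(\frac{4s}d\Big)^j\Big(\frac{1-2/d}{1-1/(2s)}\Big)^{s-j}\le\frac{32}{n^2}.
\]
A union bound gives $1/9\le0.01+704\,q/n^{3/2}$, and so $q=\Omega(n^{3/2})$.
\end{proof}

\section{Deferred Proofs for the Non-Adaptive Upper Bound}\label{sec:deferred}

\subsection{Proof of Claim~\ref{clm:sort}}

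We use Batcher's merging network on all axes at once. There is one phase for each $a=2^{K-1},\dots,2,1$, in this order. In phase $a$, put $h_i=ac_i$, and call $t$ even or odd according to the parity of $\lfloor t/h_i\rfloor$. The first layer of the phase matches each even $t$ with $t+h_i$. Then, for $m=2^{K-1},\dots,2,1$, one layer matches each odd $t$ with $t+(2m-1)h_i$. A point whose partner lies outside $[0,1)$ stays fixed. This gives $K(K+1)$ layers.

A layer defines an operator $S$ on Boolean functions. For $i=1,\dots,d$ in turn, it sorts the two values on each matched pair along axis $i$, placing the minimum at the lower point. We need two standard facts about this operation.
\begin{enumerate}
\item It does not increase the $L_1$ distance between two functions.
\item Sorting along an axis other than $i$ preserves any family of inequalities of the form ``$g(x^{i\to t})\le g(x^{i\to t'})$ for all $x$'', because minimum and maximum are monotone.
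\end{enumerate}

Let $g$ be the result of applying all layers to $F$. By the first fact and the triangle inequality, $\|g-F\|_1\le\sum_S\|SF-F\|_1$. Each $S$ acts within the hypercubes of its layer and fixes every function that is monotone on them. So the first fact also gives $\|SF-F\|_1\le2\E_x\dist(F|_{H(x)})$. This is the claimed distance bound.

It remains to show that phase $a$ turns monotonicity under steps $2h_i$ into monotonicity under steps $h_i$. The former is vacuous before the first phase, since $2^K\gamma\ge1$. Fix a line in direction $i$ and an offset $t_0\in[0,h_i)$. For $j\in\mathbb Z$, let $A_j$ and $B_j$ be the current values at $t_0+2jh_i$ and $t_0+(2j+1)h_i$. Use the value $0$ at positions below $0$, and the value $1$ at positions $1$ and above. Sorting does not change these padded values.

Both sequences start nondecreasing. They remain so, because each layer replaces them by the minimum and the maximum of shifted copies. We claim that just before the layer with parameter $m$,
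\[
A_j\le B_j\le A_{j+2m}\qquad\text{for all }j.
\]
For $m=2^{K-1}$, the first inequality is produced by the first layer, and the second follows from the padding. The layer with parameter $m$ sets $A'_j=\max\{A_j,B_{j-m}\}$ and $B'_j=\min\{B_j,A_{j+m}\}$. Clearly $B'_j\le A'_{j+m}$. Each of $A_j$ and $B_{j-m}$ is at most each of $B_j$ and $A_{j+m}$, so $A'_j\le B'_j$. This is the invariant for the next layer.

All of these invariants have the form in the second fact, so sorting along the other axes does not disturb them. After the layer with $m=1$ we have $A_j\le B_j\le A_{j+1}$, as required. \qed

\subsection{Proof of Claim~\ref{clm:degree}}

Let $E_\Delta$ be an inclusion-maximal set of violated edges with maximum degree at most $\Delta$. Let $U_\Delta$ be the set of vertices of degree exactly $\Delta$ in $E_\Delta$, so that $|U_\Delta|\le2|E_\Delta|/\Delta$. By maximality, every violated edge that avoids $U_\Delta$ belongs to $E_\Delta$, and every violated edge meets $U_1$. For the largest $\Delta$, the set $E_\Delta$ contains all violated edges, and we put $E_{2\Delta}=E_\Delta$.

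Assign each violated edge to an endpoint in $U_\Delta$, with $\Delta$ as large as possible. The edges assigned at level $\Delta$ belong to $E_{2\Delta}$. By Theorem~\ref{thm:kms} and the Cauchy--Schwarz inequality,
\[
c\,|H|\,\dist(F)\le\sum_\Delta\sqrt{|U_\Delta|\,|E_{2\Delta}|}\le\sum_\Delta\Big(\frac{|E_\Delta|}{\sqrt\Delta}+\frac{|E_{2\Delta}|}{\sqrt{2\Delta}}\Big)=O\Big(\sum_\Delta\frac{|E_\Delta|}{\sqrt\Delta}\Big).
\]
This proves the claim. \qed

\end{document}
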